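\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{MT}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\AA{{\mathbf A}}
\def\FF{{\mathbf F}}
\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\PP{{\mathbf P}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cI{{\mathcal I}}
\def\cL{{\mathcal L}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title[Multiplicativity of motivic exponential integrals]
{Homogeneous functions and the multiplicativity of motivic
exponential integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

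\section{Introduction}

\subsection{}
Given functions $f$ on $X$ and $f'$ on $X'$, write $f\oplus f'$ for the
function $f(x)+f'(x')$ on $X\times X'$. The theorem of Sebastiani and
Thom \cite{ST} describes the monodromy of $f\oplus f'$ in terms of that
of $f$ and $f'$. It reflects the fact that the integral of
$\exp(f\oplus f')$ is the product of the integrals of $\exp f$ and
$\exp f'$. Denef and Loeser \cite{DL3} defined motivic exponential
integrals, as combinations of integrals of multiplicative characters
with Gauss sums for coefficients. Their Main Theorem says that these
integrals obey the same product rule, and their motivic Thom-Sebastiani
Theorem follows from it.

We give a short proof of this Main Theorem in its original generality,
with singular varieties and weights $\LL^{-\ord g}$ allowed
(Theorem \ref{MT}).

\subsection{}
The proof is modelled on finite fields. Let $h$ be an $\FF_q$-valued
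function on a finite set $Y$, let $\Psi$ be a non trivial additive
character, and let $G_\alpha$ be the Gauss sum of a multiplicative
character $\alpha$. Then
\begin{equation}\label{model}
\sum_{y\in Y}\Psi(h(y))=\#h^{-1}(0)+\frac{1}{q-1}\sum_\alpha
G_{\alpha^{-1}}\sum_{h(y)\neq0}\alpha(h(y)).
\end{equation}
The right hand side has a motivic counterpart $S(Y,h)$. The $i$-th
exponential integral of $f$ is, essentially by definition, $S(Y^+,f_i)$.
Here $f_i$ is the coefficient of $t^i$ in $f(\varphi(t))$, and $Y^+$ is
the variety of jets $\varphi$ with $\ord f\geq i$. We prove two facts.
\begin{enumerate}
\item $S$ is multiplicative on homogeneous functions
(Proposition \ref{product}). The functions $f_i$ are homogeneous, and
$(f\oplus f')_i=f_i\oplus f'_i$.
\item The condition $\ord f\geq i$ can be dropped, because a change of
the parameter $t$ makes $f_i$ a free coordinate on the remaining jets
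(Proposition \ref{drop}).
\end{enumerate}
Once the condition is dropped, the domain of integration for
$f\oplus f'$ is a product, and the theorem follows.

\subsection{}
The proof in \cite{DL3} resolves $f$, $g$, $f'$ and $g'$, changes
variables, computes in normal crossing coordinates, and then sums over
the ways in which $f$ and $f'$ can cancel along an arc. None of these
steps occurs below. Looijenga \cite[\S\S5, 7]{Lo} (see also \cite{DL4})
lifted the Thom-Sebastiani Theorem to varieties with monodromy action,
by means of a convolution formula for measures invariant under
reparametrization. Other approaches use iterated vanishing cycles
\cite{GLM}, Hrushovski-Kazhdan integration \cite{Le}, or motivic sheaves
\cite{DS}.

The closest work is that of Davison and Meinhardt \cite[\S\S4--5]{DM},
which builds on ideas of Kontsevich and Soibelman \cite{KS}. For smooth
varieties over an algebraically closed field, they reduce the properties
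of motivic vanishing cycles, Thom-Sebastiani among them, to the
homogeneous functions $f_i$. That strategy is theirs. They carry it out
in Grothendieck rings of $\GG_m$-equivariant varieties over the affine
line, which are compared with the monodromic Grothendieck ring under a
convolution product. The use of reparametrization goes back to
\cite{Lo}, and Nguyen and Veys \cite{NV} use it to simplify exponential
sums over jets in positive characteristic. The vanishing of the sum over
a free coordinate is a basic relation in \cite{CL}.

Our contribution is to combine these ideas into a direct proof of the
identity of \cite{DL3}. We need no auxiliary Grothendieck ring, no
convolution product and no comparison theorem. Their place is taken by
one formula for the product of two Gauss sums (Lemma \ref{gauss}).
Moreover the argument on jets uses no coordinates on $X$, so it applies
as it stands to singular varieties and to weights. We quote only the
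formal properties of equivariant Euler characteristics and of the
motivic measure, recalled in \ref{chi} and \ref{measure}. The last
section, which is not part of the proof, recalls how the
Thom-Sebastiani Theorem is deduced.

\section{Virtual motives and Gauss sums}

\subsection{}\label{chi}
Throughout, $k$ is a field of characteristic zero containing all roots
of unity, and a variety is a reduced separated $k$-scheme of finite
type. Let $A$ be the Grothendieck ring of Chow motives over $k$ with
coefficients in the maximal cyclotomic extension of $\QQ$, and let $\LL$
be the Lefschetz motive. Let $\Fil^pA$ be generated by the motives
$(V,\text{projector},l)$ with $l-\dim V\geq p$, and let $\widehat A$ be
the completion of $A$ for this filtration. As $\LL^{-1}\in\Fil^1A$, the
element $\LL-1$ is invertible in $\widehat A$.

Let a finite abelian group $\Gamma$ act on a quasi-projective variety
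$V$, and let $\alpha$ be a character of $\Gamma$. By
\cite[\S1.3]{DL1} there is an Euler characteristic
$\chi(V,\alpha)\in A$, characterized by two properties. It is additive
for invariant partitions, and for smooth projective $V$ it is the class
of the summand of the motive of $V$ cut out by
$|\Gamma|^{-1}\sum_\gamma\alpha(\gamma)^{-1}[\gamma]$. We write
$\chi(V)$ if $\Gamma$ is trivial. We use two rules.

\begin{enumerate}
\item[(P)] Let $\Gamma_1$ act on $V_1$ and $\Gamma_2$ on $V_2$, and let
$\Gamma$ act on $V_1\times V_2$ through homomorphisms
$\rho_j:\Gamma\to\Gamma_j$. Then
$$\chi(V_1\times V_2,\alpha)=
\sum_{(\alpha_1\circ\rho_1)(\alpha_2\circ\rho_2)=\alpha}
\chi(V_1,\alpha_1)\,\chi(V_2,\alpha_2).$$
\item[(Q)] If $\alpha$ is trivial on a subgroup $H$, then
$\chi(V,\alpha)=\chi(V/H,\alpha)$.
\end{enumerate}
Rule (P) is an identity between projectors for smooth projective
varieties, and extends by additivity. It includes the formula
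$\chi(V)=\sum_\alpha\chi(V,\alpha)$. Rule (Q) is proved in \cite{BN}.

Let $\widehat\mu_d$ be the character group of $\mu_d=\mu_d(k)$, and let
$\widehat\mu$ be the union of these groups, with respect to the
surjections $\mu_{qd}\to\mu_d$, $\xi\mapsto\xi^q$. Put
$\delta(\alpha)=1$ if $\alpha=1$, and $\delta(\alpha)=0$ otherwise. For
$\mu_d$ acting by multiplication, and $R=\{z^d=-1\}\simeq\mu_d$, we have
\begin{equation}\label{basic}
\chi(\mu_d,\alpha)=\chi(R,\alpha)=1,\qquad
\chi(\GG_m,\alpha)=(\LL-1)\,\delta(\alpha).
\end{equation}
The first formula describes the regular representation. The second holds
because the graph of $z\mapsto\xi z$ on $\PP^1$ is rationally equivalent
to the diagonal, and $0$ and $\infty$ are fixed.

\subsection{}
For $\alpha,\beta\in\widehat\mu_d$, the Jacobi motive is
$$J(\alpha,\beta)=
\chi\bigl(\{(u,v)\in\AA^2\mid u^d+v^d=1\},(\alpha,\beta)\bigr),$$
where $\mu_d^2$ acts coordinatewise. By (Q) it does not depend on $d$.
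Following \cite{DL3}, let $\widehat U$ be the free $\widehat A$-module
on symbols $G_\alpha$, $\alpha\in\widehat\mu$, with the
$\widehat A$-bilinear commutative product given by
\begin{gather*}
G_1=-1,\qquad G_\alpha G_{\alpha^{-1}}=\LL\quad(\alpha\neq1),\\
G_\alpha G_\beta=J(\alpha,\beta)\,G_{\alpha\beta}
\quad(\alpha,\beta,\alpha\beta\neq1).
\end{gather*}
In \cite{DL3} the second relation carries a factor
$[\alpha(-1)]=\chi(R,\alpha)$, which equals $1$ by \eqref{basic}. We
shall not need the associativity of this product.

As for classical Gauss sums, the relations amount to a single formula.
For $c\in\{0,1\}$ put $F_c=\{(u,v)\in\GG_m^2\mid u^d+v^d=c\}$.

\begin{lem}\label{gauss}
For all $\alpha,\beta\in\widehat\mu_d$,
$$G_\alpha G_\beta=\chi(F_0,(\alpha,\beta))
+\chi(F_1,(\alpha,\beta))\,G_{\alpha\beta}.$$
\end{lem}

\begin{proof}
The coordinates $(u/v,v)$ identify $F_0$ with $R\times\GG_m$. By (P) and
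\eqref{basic}, $\chi(F_0,(\alpha,\beta))=(\LL-1)\delta(\alpha\beta)$.

If $\alpha,\beta,\alpha\beta\neq1$, then
$\chi(F_1,(\alpha,\beta))=J(\alpha,\beta)$, since the points on either
axis are fixed by one factor of $\mu_d^2$ and contribute nothing. This
gives the formula.

Otherwise we may assume, by symmetry, that $\beta=1$ or
$\beta=\alpha^{-1}$. The quotient of $F_1$ by $1\times\mu_d$ is
$\GG_m\setminus\mu_d$, with coordinate $u$. Its quotient by the diagonal
is $\GG_m\setminus R$, with coordinate $u/v$. In both cases (Q) and
\eqref{basic} give
$\chi(F_1,(\alpha,\beta))=(\LL-1)\delta(\alpha)-1$. So the right hand
side is $(\LL-1)-(\LL-2)=1$ if $\alpha=\beta=1$, it is $-G_\alpha$ if
$\beta=1\neq\alpha$, and it is $(\LL-1)+1=\LL$ if
$\beta=\alpha^{-1}\neq1$.
\end{proof}

\section{Exponential sums of homogeneous functions}

\subsection{}
Let $h$ be a regular function on a quasi-projective variety $Y$. For
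$\alpha\in\widehat\mu_d$ put
$$[Y,h,\alpha]=
\chi\bigl(\{(y,w)\in Y\times\GG_m\mid h(y)=w^d\},\alpha\bigr),$$
with $\mu_d$ acting on $w$. By (Q) this does not depend on $d$. In
\cite{DL3} it is written $[Y\setminus h^{-1}(0),h^*\cL_\alpha]$. If it
vanishes for all but finitely many $\alpha$, we imitate \eqref{model}
and set
$$S(Y,h)=\chi(h^{-1}(0))+\frac{1}{\LL-1}\sum_{\alpha\in\widehat\mu}
G_{\alpha^{-1}}\,[Y,h,\alpha]\ \in\widehat U.$$
These expressions are additive in $Y$, so they extend to constructible
sets.

We call $h$ \emph{homogeneous of weight} $d\geq1$ if $\GG_m$ acts on $Y$
with $h(\lambda y)=\lambda^dh(y)$. Then $\mu_d$ acts on $V=h^{-1}(1)$.

\begin{lem}\label{hom}
If $h$ is homogeneous of weight $d$, then $[Y,h,\alpha]=0$ for
$\alpha\notin\widehat\mu_d$, and
$$S(Y,h)=\chi(h^{-1}(0))+\sum_{\alpha\in\widehat\mu_d}
\chi(V,\alpha)\,G_\alpha.$$
\end{lem}

\begin{proof}
Choose $q$ with $\alpha\in\widehat\mu_{qd}$. The map
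$(y,w)\mapsto(w^qy,w)$ identifies $V\times\GG_m$ with the cover
$h=w^{qd}$, and $\xi\in\mu_{qd}$ acts on $V\times\GG_m$ by
$(\xi^{-q}y,\xi w)$. By (P) and \eqref{basic}, $[Y,h,\alpha]$ is
$(\LL-1)\chi(V,\alpha^{-1})$ if $\alpha\in\widehat\mu_d$, and is zero
otherwise.
\end{proof}

For example, the second projection of $Z\times\AA^1$ has weight $1$, so
\begin{equation}\label{free}
S(Z\times\AA^1,\mathrm{pr}_2)=\chi(Z)(1+G_1)=0.
\end{equation}

\begin{prop}\label{product}
If $h$ on $Y$ and $h'$ on $Y'$ are homogeneous of weight $d$, then
$$S(Y\times Y',h\oplus h')=S(Y,h)\,S(Y',h').$$
\end{prop}

\begin{proof}
The function $h\oplus h'$ has weight $d$ for the diagonal action. The
formula is clear from (P) if $h$ or $h'$ is identically zero. By
additivity we may therefore assume that both vanish nowhere.

Put $V=h^{-1}(1)$, $V'=h'^{-1}(1)$ and $H_c=(h\oplus h')^{-1}(c)$ for
$c\in\{0,1\}$. The map
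$$V\times V'\times F_c\longrightarrow H_c,\qquad
(y,y',u,v)\longmapsto(uy,vy'),$$
is the Galois cover obtained by extracting $d$-th roots $u$ of $h$ and
$v$ of $h'$. Let $(\xi,\eta,\zeta)\in\mu_d^3$ act on its source by
$(\xi^{-1}y,\eta^{-1}y',\xi\zeta u,\eta\zeta v)$. The first two factors
form the Galois group, and the third induces the diagonal action on
$H_c$. Rules (Q) and (P), applied to the character $(1,1,\gamma)$, give
$$\chi(H_c,\gamma)=\sum_{\alpha\beta=\gamma}
\chi(V,\alpha)\,\chi(V',\beta)\,\chi(F_c,(\alpha,\beta)).$$
By Lemma \ref{hom}, $S(Y\times Y',h\oplus h')$ is the sum over $\gamma$
of $\chi(H_0,\gamma)+\chi(H_1,\gamma)G_\gamma$. By Lemma \ref{gauss},
this sum is
$$\sum_{\alpha,\beta}\chi(V,\alpha)\,\chi(V',\beta)\,G_\alpha G_\beta
=S(Y,h)\,S(Y',h').\qedhere$$
\end{proof}

\section{Exponential integrals on arc spaces and the Main Theorem}

\subsection{}\label{measure}
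We recall the integrals that enter the statement. Let $X$ be a variety
of pure dimension $m$. Let $\cL(X)$ be its arc space, $\cL_n(X)$ the
variety of arcs modulo $t^{n+1}$, and $\pi_n:\cL(X)\to\cL_n(X)$ the
truncation. For a regular function $f$ on $X$ write
$$f(\varphi(t))=\sum_j f_j(\varphi)\,t^j,$$
so that $f_j$ is a regular function on $\cL_n(X)$ for $n\geq j$. We
write $\ord$ for the order in $t$.

A semi-algebraic set $B\subset\cL(X)$, in the sense of \cite{DL2}, has
constructible truncations. It is \emph{stable at level} $n$ if it is a
union of fibers of $\pi_n$ and if, for all $l\geq n$, the map
$\pi_{l+1}(\cL(X))\to\pi_l(\cL(X))$ is a piecewise trivial
$\AA^m$-fibration over $\pi_l(B)$. Let $\cI$ be the ideal of the
singular locus of $X$. By \cite[Lemma 4.1]{DL2}, a semi-algebraic union
of fibers of some $\pi_n$ on which $\ord\cI$ is bounded is stable at all
large levels.

For $B$ stable at level $n$ one sets
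$$\int_Bd\mu=\chi(\pi_n(B))\,\LL^{-(n+1)m},\qquad
\int_B\alpha(\ac f)\,d\mu=[\pi_n(B),f_i,\alpha]\,\LL^{-(n+1)m},$$
the latter when $\ord f=i\leq n$ on $B$. The integrals over other
semi-algebraic sets are defined by two requirements
(\cite[\S3]{DL2}, \cite[3.4]{DL3}). They are countably additive in
$\widehat A$, and the arcs contained in a closed subvariety of smaller
dimension contribute zero. All these integrals lie in the closure of
$\Fil^0A$, since $\dim\pi_n(\cL(X))\leq(n+1)m$ by
\cite[Lemma 4.3]{DL2}. An integral with weight $\LL^{-\ord g}$ is the
sum over $r\in\NN$ of $\LL^{-r}$ times the integral over the part where
$\ord g=r$.

\subsection{}
Let $f$ and $g$ be regular functions on $X$.

\begin{definition}[\cite{DL3}]\label{def}
For $B$ semi-algebraic and $i\geq0$, the exponential integral
$\int_B\exp(t^{-(i+1)}f)\,\LL^{-\ord g}d\mu$ is the element
\begin{multline*}
E_i(B,f,g)=\int_{B\cap\{\ord f>i\}}\LL^{-\ord g}d\mu\\
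+\frac{1}{\LL-1}\sum_{\alpha\in\widehat\mu}G_{\alpha^{-1}}
\int_{B\cap\{\ord f=i\}}\alpha(\ac f)\,\LL^{-\ord g}d\mu
\end{multline*}
of $\widehat U$, provided the sum is finite. We omit $g$ when $g=1$.
\end{definition}

\begin{MT}\label{MT}
Let $X$ and $X'$ be varieties of pure dimension over $k$, for instance
irreducible ones. Let $f,g$ be regular functions on $X$ and $f',g'$
regular functions on $X'$. Let $W\subset f^{-1}(0)$ and
$W'\subset f'^{-1}(0)$ be reduced subschemes. For every $i\geq0$ the
three integrals below are defined, and
$$E_i\bigl(\pi_0^{-1}(W\times W'),f\oplus f',gg'\bigr)
=E_i\bigl(\pi_0^{-1}(W),f,g\bigr)\cdot
E_i\bigl(\pi_0^{-1}(W'),f',g'\bigr).$$
\end{MT}

\subsection{Proof of Theorem \ref{MT}}
Fix $i$, and put $d=\max(i,1)$. For $n\geq d$, the algebraic group of
substitutions $\sigma(t)=a_1t+\dots+a_nt^n$, $a_1\neq0$, acts on
$\cL_n(X)$ by $\varphi\mapsto\varphi\circ\sigma$. We call a subset
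\emph{invariant} if this group preserves it.

Let $Y\subset\cL_n(X)$ be an invariant quasi-projective subvariety on
which $f_0=0$, and let $Y^+$ be the part of $Y$ where $\ord f\geq i$.
The substitutions $t\mapsto\lambda t$ make $f_i$ homogeneous of weight
$d$ on $Y$ and on $Y^+$. (For $i=0$ it is the zero function.)

\begin{prop}\label{drop}
We have $S(Y^+,f_i)=S(Y,f_i)$.
\end{prop}

\begin{proof}
The complement of $Y^+$ is the disjoint union of the invariant
subvarieties $Y_j=Y\cap\{\ord f=j\}$, $0<j<i$. Fix such a $j$ and put
$\sigma_s(t)=t+st^{i-j+1}$. Modulo $t^{i+1}$ we have
$\sigma_s^j\equiv t^j+jst^i$, and $\sigma_s^l\equiv t^l$ for $l>j$.
Hence, for $\varphi$ in $Y_j$,
$$f_j(\varphi\circ\sigma_s)=f_j(\varphi),\qquad
f_i(\varphi\circ\sigma_s)=f_i(\varphi)+s\,jf_j(\varphi).$$
The function $jf_j$ is invertible on $Y_j$. So, with
$Z=Y_j\cap\{f_i=0\}$, the map
$$Z\times\AA^1\longrightarrow Y_j,\qquad
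(\varphi,x)\longmapsto\varphi\circ\sigma_{x/(jf_j(\varphi))},$$
is an isomorphism under which $f_i$ becomes $x$. Its inverse sends
$\psi$ to $(\psi\circ\sigma_s^{-1},f_i(\psi))$, where
$s=f_i(\psi)/(jf_j(\psi))$. Thus $S(Y_j,f_i)=0$ by \eqref{free}.
\end{proof}

To finish the proof, we cut the domain of integration into stable sets.
For $e,r\in\NN$ put
$$C_{e,r}=\pi_0^{-1}(W)\cap\{\ord\cI=e\}\cap\{\ord g=r\},$$
and define $C'_{e',r'}$ in the same way on $X'$. Let $m'=\dim X'$. Take
$C=C_{e,r}$ and $C'=C'_{e',r'}$, and choose a level $n\geq d$ at which
both are stable. Then $C\times C'$ is stable at level $n$, with
truncation $\pi_n(C)\times\pi_n(C')$.

A change of parameter preserves origins and orders, so the constructible
set $\pi_n(C)$ is invariant. It is therefore a finite disjoint union of
invariant quasi-affine subvarieties $Y_a$: partition $X$ into affine
pieces, and over each piece repeatedly remove the interior of the set in
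its closure. Definition \ref{def} and Proposition \ref{drop} give
$$\LL^{(n+1)m}E_i(C,f)=\sum_aS(Y_a^+,f_i)=\sum_aS(Y_a,f_i).$$
The same holds for $C'$, with pieces $Y'_b$, and for $C\times C'$, with
pieces $Y_a\times Y'_b$ and dimension $m+m'$. Since
$(f\oplus f')_i=f_i\oplus f'_i$, Proposition \ref{product} yields
\begin{equation}\label{cyl}
E_i(C\times C',f\oplus f')=E_i(C,f)\,E_i(C',f').
\end{equation}

By Lemma \ref{hom}, only the characters in the finite group
$\widehat\mu_d$ contribute to these integrals. Apart from arcs in the
singular locus, the $C_{e,r}$ partition the part of $\pi_0^{-1}(W)$
where $\ord g$ is finite, and their products with the $C'_{e',r'}$ do
the same for $W\times W'$ and $gg'$. By countable additivity, the
integrals in the theorem are defined, and
\begin{align*}
E_i(\pi_0^{-1}(W),f,g)&=\sum_{e,r}\LL^{-r}E_i(C_{e,r},f),\\
E_i(\pi_0^{-1}(W\times W'),f\oplus f',gg')
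&=\sum_{e,r,e',r'}\LL^{-r-r'}
E_i(C_{e,r}\times C'_{e',r'},f\oplus f'),
\end{align*}
with a formula like the first for $X'$. The coefficients of
$\LL^{-r}E_i(C_{e,r},f)$ lie in the closure of $\Fil^rA$, and for fixed
$r$ they tend to zero as $e\to\infty$. So the series for $X$ and $X'$
converge unconditionally and may be multiplied term by term. By
\eqref{cyl}, their product is the series for $X\times X'$. \qed

\section{Application to vanishing cycles}

\subsection{}
For completeness we recall the passage to the limit of \cite[\S5]{DL3}.
Call a series $\sum_{i>0}a_iT^i$ over $\widehat A$ \emph{regular} if it
equals $P/Q$, where $Q$ is a product of factors $1-\LL^aT^b$ with $b>0$,
and $\deg P\leq\deg Q$. Let $\lambda$ denote its value at $T=\infty$.
Regularity means that $(a_i)_{i>0}$ satisfies the linear recurrence
defined by such a $Q$. The recurrence extends the sequence to $i\in\ZZ$,
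and then $\lambda=-a_0$.

Given two regular series, we may take all the exponents $b$ equal. The
termwise product of the extended sequences then satisfies the recurrence
defined by $\prod(1-\LL^{a+a'}T^b)$, the product being over pairs of
factors. Hence
\begin{equation}\label{had}
\lambda\Bigl(\sum a_ia'_iT^i\Bigr)=
-\lambda\Bigl(\sum a_iT^i\Bigr)\,\lambda\Bigl(\sum a'_iT^i\Bigr).
\end{equation}
By bilinearity this extends to finite combinations of the $G_\alpha$
with regular coefficients.

\subsection{}
The series
$$Z_\alpha(T)=\sum_{i>0}T^i\int_{\pi_0^{-1}(W)\cap\{\ord f=i\}}
\alpha(\ac f)\,d\mu$$
are regular, and all but finitely many are zero
(\cite[Theorem 2.2.1]{DL1}; see \cite[\S4]{Lo} for singular $X$). Put
$M=\int_{\pi_0^{-1}(W)}d\mu$ and
$$\cS^\phi_{\alpha,W,f}=\frac{\LL^m}{1-\LL}\,\lambda(Z_\alpha)
-\delta(\alpha)\,\LL^mM.$$
For smooth $X$ we have $\LL^mM=\chi(W)$, and these are the vanishing
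cycle motives of \cite{DL3}. For singular $X$ it is $\LL^mM$, rather
than $\chi(W)$, that arises in the computation below.

\begin{cor}
In the situation of Theorem \ref{MT},
$$\sum_\alpha G_{\alpha^{-1}}\cS^\phi_{\alpha,W\times W',f\oplus f'}
=\Bigl(\sum_\alpha G_{\alpha^{-1}}\cS^\phi_{\alpha,W,f}\Bigr)
\Bigl(\sum_\alpha G_{\alpha^{-1}}\cS^\phi_{\alpha,W',f'}\Bigr).$$
\end{cor}

\begin{proof}
By Definition \ref{def},
$$\sum_{i>0}E_i(\pi_0^{-1}(W),f)\,T^i=\frac{MT-Z_1(T)}{1-T}
+\frac{1}{\LL-1}\sum_\alpha G_{\alpha^{-1}}Z_\alpha(T).$$
The value of this series at infinity is
$-\LL^{-m}\sum_\alpha G_{\alpha^{-1}}\cS^\phi_{\alpha,W,f}$. Now apply
Theorem \ref{MT} with $g=g'=1$, and \eqref{had}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} S. del Ba\~no Rollin, V. Navarro Aznar, \emph{On the motive
of a quotient variety}, Collect. Math. \textbf{49} (1998), 203--226.

\bibitem{CL} R. Cluckers, F. Loeser, \emph{Constructible exponential
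functions, motivic Fourier transform and transfer principle}, Ann. of
Math. \textbf{171} (2010), 1011--1065.

\bibitem{DM} B. Davison, S. Meinhardt, \emph{Motivic DT-invariants for
the one loop quiver with potential}, arXiv:1108.5956.

\bibitem{DL1} J. Denef, F. Loeser, \emph{Motivic Igusa zeta functions},
J. Algebraic Geom. \textbf{7} (1998), 505--537.

\bibitem{DL2} J. Denef, F. Loeser, \emph{Germs of arcs on singular
algebraic varieties and motivic integration}, Invent. Math. \textbf{135}
(1999), 201--232.

\bibitem{DL3} J. Denef, F. Loeser, \emph{Motivic exponential integrals
and a motivic Thom-Sebastiani Theorem}, Duke Math. J. \textbf{99}
(1999), 285--309.

\bibitem{DL4} J. Denef, F. Loeser, \emph{Geometry on arc spaces of
algebraic varieties}, arXiv:math/0006050.

\bibitem{DS} P. Descombes, J. Scholbach, \emph{The motivic
Thom-Sebastiani theorem}, arXiv:2612.38752.

\bibitem{GLM} G. Guibert, F. Loeser, M. Merle, \emph{Iterated vanishing
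cycles, convolution, and a motivic analogue of a conjecture of
Steenbrink}, Duke Math. J. \textbf{132} (2006), 409--457.

\bibitem{KS} M. Kontsevich, Y. Soibelman, \emph{Stability structures,
motivic Donaldson-Thomas invariants and cluster transformations},
arXiv:0811.2435.

\bibitem{Le} L\^e Quy Thuong, \emph{The motivic Thom-Sebastiani theorem
for regular and formal functions}, arXiv:1405.7065.

\bibitem{Lo} E. Looijenga, \emph{Motivic measures}, S\'eminaire Bourbaki
1999/2000, Ast\'erisque \textbf{276} (2002), 267--297.

\bibitem{NV} K. H. Nguyen, W. Veys, \emph{On the motivic oscillation
index and bound of exponential sums modulo $p^m$ via analytic
isomorphisms}, arXiv:2008.11637.

\bibitem{ST} M. Sebastiani, R. Thom, \emph{Un r\'esultat sur la
monodromie}, Invent. Math. \textbf{13} (1971), 90--96.

\end{thebibliography}

\end{document}
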